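\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\un}{\underline}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}
\newcommand{\id}{\mathrm{id}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\JW}{\mathrm{JW}}

\begin{document}

\begin{abstract}
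Antor and Elias classified the gradings on the Hecke category which refine the
standard one, and used them to categorify Hecke algebras with unequal
parameters. We give a short proof of their classification. We express the degree
of a Soergel diagram through a weighted Euler characteristic. The hard step of
the original proof, the homogeneity of the Jones--Wenzl projector at $[2]=0$,
then follows from the defining property of the projector, with no information
about its coefficients. We also give a short derivation of the categorification
theorem.
\end{abstract}

\title[Gradings and Euler characteristics]{Gradings on the Hecke category, and
the Euler characteristic of a Soergel diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $\HC$ be the diagrammatic Hecke category attached to a realization $V$ of a
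Coxeter system $(W,S)$. Our aim is a short proof of the main theorem of Antor
and Elias \cite[Theorem 5.9]{AE}, which determines the universal grading on
$\HC$. In this grading two colors $s,t\in S$ can have independent degrees even
when they are joined in the Coxeter graph, and this is what produces Hecke
algebras with unequal parameters. The proof rests on two observations.
\begin{itemize}
\item Up to a boundary term, the degree of a diagram is an Euler characteristic
in which the color $s$ is counted with weight $\deg(\alpha_s)$.
\item When circles evaluate to zero, the Euler characteristic of one color
grades the Temperley--Lieb algebra. The Jones--Wenzl projector is the unique
solution of some homogeneous conditions, so it is homogeneous.
\end{itemize}

We use the diagrammatic language of \cite{EW,EMTW}. We write $\Bbbk$ for the
base ring, $R=\Sym(V)$ for the polynomial ring, $\partial_s$ for the Demazure
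operators, and $[2]_{s,t}=-\partial_s(\alpha_t)$. In the \emph{standard} grading
dots have degree $1$, trivalent vertices have degree $-1$, the $2m_{st}$-valent
vertices have degree $0$, and $V$ has degree $2$.

The word \emph{realization} includes the condition needed to define $\HC$: for
$m=m_{st}<\infty$, the two-colored Jones--Wenzl projectors on $m-1$ strands
exist and are rotatable. By \cite[Theorem B]{Hazi} this is equivalent to the
vanishing of two-colored quantum binomial coefficients,
\begin{equation}\label{eq:hazi}
\qbinom{m}{k}_{s,t}=\qbinom{m}{k}_{t,s}=0\qquad\text{for }0<k<m.
\end{equation}
We assume that $\Bbbk$ is a nonzero commutative ring with no nontrivial
idempotents, and that no simple root is a zero divisor in $R$. Both conditions
hold in the usual setting of a domain and nonzero roots, and both are implicit
in the proof of \cite[Proposition 2.2]{AE}.

\subsection{The classification}

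A \emph{grading} of $\HC$ by an abelian group $A$ is a decomposition of each
morphism space into $\Bbbk$-submodules indexed by $A$, such that degrees add
under composition and tensor product. Gradings can be pushed forward along group
homomorphisms. A grading \emph{refines} the standard one if some homomorphism
$A\to\Z$ pushes it forward to the standard one.

\begin{defn}
A \emph{grading datum} in $A$ consists of a $W$-invariant $A$-grading on $V$ and
elements $f_s,g_s\in A$ for $s\in S$, such that $\alpha_s$ is homogeneous of
degree $a_s:=f_s+g_s$.
\end{defn}

\begin{thm}[Antor--Elias]\label{thm:main}\leavevmode
\begin{enumerate}
\item For every grading datum in $A$, the grading on $V$ extends to an
$A$-grading on $\HC$ in which the generators have the following degrees.
\begin{equation}\label{eq:table}
\begin{array}{lll}
\text{startdot} & \one\to B_s & f_s\\
\text{enddot} & B_s\to\one & g_s\\
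\text{split} & B_s\to B_sB_s & -g_s\\
\text{merge} & B_sB_s\to B_s & -f_s\\
2m_{st}\text{-valent, }m_{st}\text{ even}\quad & B_sB_t\cdots\to B_tB_s\cdots\quad & 0\\
2m_{st}\text{-valent, }m_{st}\text{ odd} & B_sB_t\cdots\to B_tB_s\cdots & g_s-g_t
\end{array}
\end{equation}
\item Every grading on $\HC$ which refines the standard one arises in this way
from a unique grading datum.
\item Fix a $W$-invariant grading of $V$ by an abelian group $\Gamma$, with
homogeneous simple roots. Let $\Lambda$ be the abelian group with generators
$f_s,g_s$ and relations $f_s+g_s=f_t+g_t$ whenever $[2]_{s,t}\neq0$, and let
\[
U=(\Gamma\times\Lambda)\big/\big\langle(-\deg\alpha_s,\,f_s+g_s):s\in S\big\rangle.
\]
Then \eqref{eq:table} extends the grading on $V$ to a $U$-grading on $\HC$. It
is universal: if an $A$-grading on $\HC$ refines the standard one, and is given
on $V$ by a homomorphism $\varphi\colon\Gamma\to A$, then it is the pushforward
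of the $U$-grading along a unique homomorphism $U\to A$ extending $\varphi$.
\end{enumerate}
\end{thm}

Part (3) is \cite[Theorem 5.9]{AE}, and part (2) is
\cite[Proposition 2.2(1)]{AE}. The substance is in part (1), for which we use
only the presentation of $\HC$. Like \cite{AE}, we need the size of morphism
spaces for part (2) and for universality. This comes from the double leaves
basis, recalled with its hypotheses in \S\ref{subsec:leaves}.

\subsection{Jones--Wenzl projectors at zero}

The difficulty in (1) is the Jones--Wenzl relation for two colors with
$a_s\ne a_t$, because its terms could a priori have different degrees. Antor and
Elias treat it in \cite[\S5.1]{AE} by studying individual coefficients of the
projector. They introduce three moves on crossingless matchings. Using
rotatability, a formula of Frenkel and Khovanov \cite{FK}, and the values of
quantum binomial coefficients at $[2]=0$, they show that these moves take a
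matching with nonzero coefficient to another such matching, of the same degree
up to sign. A case analysis then brings every matching to a normal form of
degree zero. Projectors in characteristic zero are handled separately, by a
two-step recursion \cite[Corollary 7.4]{AE}.

Proposition \ref{prop:JW} replaces all of this by a few lines which apply over
any commutative ring. The degree formula \eqref{eq:deg} also lets us check the
other relations from their general shape, without going through the pictures.

\begin{remark}
The ingredients are old. The characterization of the Jones--Wenzl projector
\cite{Wenzl} by annihilation, and the argument for its uniqueness, are
classical; see \cite{ECath,EWLoc,Hazi} for two colors. Grading morphisms by
Euler characteristic is familiar from link homology \cite{BN}. The signed count
of regions of a crossingless matching is known in contact topology as its Euler
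class, see \cite{Mathews}.

A related recent result is \cite[Proposition 2.10]{EH}, where Elias and Hazi
show that rescaling simple roots induces an equivalence of Hecke categories. A
grading can be regarded as a family of rescalings. Their argument goes through
the localization functor of \cite{EWLoc}, which our construction of gradings
does not need.
\end{remark}

\subsection{Unequal parameters}

In \S\ref{sec:groth} we deduce the categorification results
\cite[Theorem 6.15 and Corollary 6.16]{AE}. In particular we recover the Hecke
algebra of every irreducible finite or affine Weyl group with generic unequal
parameters. Here we use double leaves only as a basis, and need neither their
cellularity nor the diagrammatic character. No result of \cite{AE} is used in
any of our proofs.

\section{Gradings from Euler characteristics}

\subsection{The shape of the relations}

Morphisms in $\HC$ are linear combinations of Soergel diagrams, taken up to
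isotopy, with polynomials in their regions. Polynomials add and multiply as in
$R$. The other relations are listed in \cite[\S5]{EW} and
\cite[\S10.2]{EMTW}, and in \cite[\S7]{EWLoc} for unbalanced realizations. All
are homogeneous for the standard grading. We need only the following
description of them, where $m=m_{st}$.

\begin{itemize}
\item[(R1)] \emph{Polynomial forcing.} For $h\in R$, the difference
$h\otimes\id_{B_s}-\id_{B_s}\otimes s(h)$ is $\partial_s(h)$ times a broken
strand.
\item[(R2)] \emph{The other one-color relations} (Frobenius, needle, barbell)
involve a single color $s$, and no polynomial other than $\alpha_s$.
\item[(R3)] \emph{The Zamolodchikov relation of type $H_3$} involves three
colors, and polynomials in their simple roots. It was recently made explicit
in \cite{Nech,Sandvik}.
\item[(R4)] \emph{The other Zamolodchikov relations}, and the relations for
rotating a $2m$-valent vertex, contain no dots, trivalent vertices or
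polynomials. Up to units, all versions of the $2m$-valent vertex for $\{s,t\}$
are rotations of one another.
\item[(R5)] \emph{Two-color associativity} has on one side a $2m$-valent vertex
with a trivalent vertex attached to one leg. The other side consists of two
$2m$-valent vertices and one trivalent vertex.
\item[(R6)] \emph{The Jones--Wenzl relation} has on one side a $2m$-valent
vertex with a dot on one leg. The other side is obtained from the projector
$\JW_{m-1}$ by retracting each region of each crossingless matching to a tree of
the same color, with legs attached to match the boundary.
\end{itemize}
Without Demazure surjectivity one may wish to add the cinching relation of
\cite{HaziRem}. It is of the kind (R2), so everything below applies to it too.

\subsection{A formula for the degree}

Fix a grading datum in $A$. It gives $R$ a $W$-invariant $A$-grading.

\begin{lemma}\label{lem:unlinked}
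The operator $\partial_s$ is homogeneous of degree $-a_s$. If $a_s\ne a_t$, then
$[2]_{s,t}=[2]_{t,s}=0$, and $m_{st}$ is even or infinite.
\end{lemma}

\begin{proof}
The first claim follows from $\alpha_s\partial_s(h)=h-s(h)$. If $a_s\neq a_t$,
the scalars $\partial_s(\alpha_t)$ and $\partial_t(\alpha_s)$ therefore have
nonzero degree, so they vanish. The recursion for quantum numbers then reads
$[n+1]=-[n-1]$, so $[n]=\pm1$ for odd $n$. But $[m_{st}]=0$ for finite $m_{st}$,
by \eqref{eq:hazi}.
\end{proof}

Let $D$ be a Soergel diagram whose polynomials are $A$-homogeneous. Turn $D$
into an abstract graph by pulling each $2m_{st}$-valent vertex apart into
$m_{st}$ disjoint strands, each joining two opposite legs. Such a strand changes
color only if $m_{st}$ is odd, and in that case $a_s=a_t$. So the abstract graph
is a disjoint union of graphs $D_a$ for $a\in A$, where $D_a$ consists of the
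edges whose color $s$ has $a_s=a$.

\begin{defn}
Write $\chi$ for the Euler characteristic. The \emph{weight} and the
\emph{degree} of $D$ are
\begin{align}
\wt(D)&=\sum_{a\in A}\chi(D_a)\,a+\sum_{\text{polynomials }h\text{ in }D}\deg(h),\\
\deg(D)&=\wt(D)-\sum_{s\text{ in the source}}f_s-\sum_{s\text{ in the target}}g_s,
\label{eq:deg}
\end{align}
where letters of the source and target are counted with multiplicity.
\end{defn}

The degree is visibly invariant under isotopy and additive under tensor product.
It is also additive under composition, because gluing at a boundary point of
color $s$ lowers the total weight by $a_s=f_s+g_s$.

The generators have the degrees \eqref{eq:table}. Indeed, a dot or trivalent
vertex of color $s$ is a tree, of weight $f_s+g_s$. A $2m$-valent vertex has one
strand for each letter of its source. Its degree is thus the sum of the $g$'s
over the source minus their sum over the target.

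\subsection{All relations but one}

The terms of a relation share a boundary. So a relation is homogeneous as soon
as all its terms have the same weight.

\begin{prop}\label{prop:easy}
Every relation is homogeneous, except possibly \textup{(R6)} when $a_s\neq a_t$.
\end{prop}

\begin{proof}
Suppose $D_a$ has $b_a$ boundary points, $d_a$ dots and $t_a$ trivalent
vertices. Counting ends of edges gives
\begin{equation}\label{eq:count}
2\chi(D_a)=b_a+d_a-t_a.
\end{equation}

In (R1) we may take $h$ homogeneous. Breaking the strand raises the weight by
$a_s$, and applying $\partial_s$ lowers it by $a_s$.

In (R4) and (R5) there are no polynomials, $d_a=0$, and $t_a\le1$. Hence
$\chi(D_a)=\lfloor b_a/2\rfloor$, which depends only on the boundary.

In the remaining relations all the colors involved have the same value $a_s=a$.
For (R3) this follows from Lemma \ref{lem:unlinked}, since $3$ and $5$ are odd.
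Expand all polynomials into monomials in the roots and draw each root as a
barbell; this changes neither weight nor standard degree. Now each term has
weight $\chi(D_a)a$ and standard degree $d_a-t_a$. The standard degrees agree,
so the weights agree by \eqref{eq:count}.
\end{proof}

\section{The Jones--Wenzl relation and the universal grading}

\subsection{Counting regions}

Let $\TL_n(0)$ be the Temperley--Lieb algebra on $n$ strands, over any
commutative ring, in which circles evaluate to zero. It has a basis of
crossingless matchings. Color their regions alternately by $s$ and $t$, starting
with $s$ on the left. The Jones--Wenzl projector, when it exists, is the element
$\JW_n$ in which the identity matching $1$ has coefficient one, and which
satisfies
\begin{equation}\label{eq:JW}
M\cdot\JW_n=0=\JW_n\cdot M\qquad\text{for every matching }M\ne1.
\end{equation}

\begin{prop}\label{prop:JW}
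Every matching with nonzero coefficient in $\JW_n\in\TL_n(0)$ has the same
number of regions of each color as the identity matching.
\end{prop}

\begin{proof}
Fix a color, and let $r(M)$ be the number of regions of $M$ with that color.
Regions are discs, so $r(M)$ is the Euler characteristic of their union.
Stacking two matchings $M$ and $N$ glues these unions along $r(1)$ intervals.
Either a circle appears and $MN=0$, or $MN$ is a matching and
\[
r(MN)=r(M)+r(N)-r(1).
\]
So placing $M$ in degree $r(M)-r(1)$ makes $\TL_n(0)$ a $\Z$-graded algebra.

Let $J$ be a homogeneous component of $\JW_n$ of nonzero degree. Matchings are
homogeneous, so \eqref{eq:JW} gives $MJ=0$ for all $M\neq1$, and hence
$\JW_n\cdot J=J$. On the other hand $J$ is a combination of matchings other than
$1$, so $\JW_n\cdot J=0$. Thus $J=0$.
\end{proof}

\begin{example}
If we count the color $s$, the usual generator $e_i$ has degree $(-1)^i$. The
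projector $\JW_3=1-e_1e_2-e_2e_1$ omits exactly the two matchings $e_1$ and
$e_2$ of nonzero degree.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By Proposition \ref{prop:easy} it remains to treat (R6) when $a_s\ne a_t$. By
Lemma \ref{lem:unlinked}, $m=m_{st}$ is even and $\JW_{m-1}$ lies in
$\TL_{m-1}(0)$. The dotted $2m$-valent vertex pulls apart into $m/2$ intervals
of each color. The identity matching on $m-1$ strands has $m/2$ regions of each
color, so by Proposition \ref{prop:JW} every term on the other side consists of
$m/2$ trees of each color. All terms therefore have weight
$\frac m2(a_s+a_t)$.

The relations thus generate a homogeneous ideal, and \eqref{eq:deg} descends to
a grading on $\HC$.
\end{proof}

\subsection{Double leaves}\label{subsec:leaves}

Fix a reduced expression $\un w$ for each $w\in W$. Let $\eb$ be a subexpression
of an expression $\un x$, with product $w$. An index of $\eb$ carrying the
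letter $s$ is labeled $U$ or $D$ according to whether right multiplication by
$s$ lengthens or shortens the product of the letters selected before it. It is
also labeled $1$ or $0$ according to whether it is selected. The \emph{light
leaf} $LL_{\eb}\colon B_{\un x}\to B_{\un w}$ is a diagram built from
$2m$-valent vertices, together with an enddot for each $U0$, a merge for each
$D0$ and a cap for each $D1$, in the color of that index. Let
$\overline{LL}_{\eb}$ be its vertical flip.

\begin{thm}[{\cite[\S\S6--7]{EW}, \cite{EWLoc}, after \cite{Lib}}]\label{thm:DL}
For any choice of light leaves, the \emph{double leaves}
$\overline{LL}_{\eb'}\circ LL_{\eb}$, for $\eb\subset\un x$ and
$\eb'\subset\un y$ with the same product, form a basis of
$\Hom(B_{\un x},B_{\un y})$ as a left $R$-module.
\end{thm}

The sources prove this for Demazure surjective realizations over a domain, away
from type $H_3$; on these restrictions see \cite{HaziRem,Nech,Sandvik}. From now
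on $\HC$ is any Hecke category having this basis, as it is in \cite{AE}.

In particular $\End(\one)=R$, and $\id_{B_s}$ belongs to an $R$-basis. One also
obtains Soergel's Hom formula. In the ordinary Hecke algebra let
$b_s=\delta_s+v$, and let $b_{\un x}$ be the product of the $b_s$ along $\un x$.
Let $(-,-)$ be the bilinear form for which the standard basis $\{\delta_w\}$ is
orthonormal. Then $\Hom(B_{\un x},B_{\un y})$ has standard graded rank
$(b_{\un x},b_{\un y})$; the derivation is recalled at \eqref{eq:hom} below. The
following consequence is well known.

\begin{lemma}\label{lem:rankone}
Each generator in \eqref{eq:table} is nonzero, and the standard homogeneous
piece containing it is free of rank one over $\Bbbk$.
\end{lemma}

\begin{proof}
Dots and $2m$-valent vertices can be chosen as double leaves, and a trivalent
vertex composed with a dot gives $\id_{B_s}$. So all are nonzero. The morphism
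spaces containing a dot and a trivalent vertex have graded ranks $v$ and
$v^{-1}+2v+v^3$. In the dihedral Hecke algebra, the $m$-fold product
$b_sb_t\cdots$ is the Kazhdan--Lusztig element $b_{w_0}$ plus an integer
combination of elements $b_x$, where $x\ne w_0$ begins with $s$. The same holds
with $s$ and $t$ exchanged. Since $b_x\equiv\delta_x$ modulo $v$, the pairing of
the two products lies in $1+v\Z[v]$.
\end{proof}

\subsection{Universality}

The next argument follows the outline of \cite[Proposition 2.2(1)]{AE}. It is
shorter because part (1) is already available.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $\deg$ be an $A$-grading which refines the standard one. Each standard
homogeneous piece is a direct sum of $A$-homogeneous pieces. Hence $V$ is
$A$-graded. The generators are homogeneous by Lemma \ref{lem:rankone}, since
$\Bbbk$ is an indecomposable $\Bbbk$-module. These are the only two properties
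of the grading that we use.

We must take $f_s$ and $g_s$ to be the degrees of the dots. The unit relations
then give the degrees of the trivalent vertices in \eqref{eq:table}, and the
barbell relation gives $\deg(\alpha_s)=f_s+g_s$. For $\lambda\in V$, polynomial
forcing and the needle and unit relations give
\[
\text{merge}\circ(\id_{B_s}\otimes\lambda\otimes\id_{B_s})\circ\text{split}
=\partial_s(\lambda)\,\id_{B_s}.
\]
So a homogeneous $\lambda$ has $\partial_s(\lambda)=0$ or
$\deg(\lambda)=f_s+g_s$. Either way
$s(\lambda)=\lambda-\partial_s(\lambda)\alpha_s$ is homogeneous of the same
degree as $\lambda$. Thus we have a grading datum.

Let $\deg'$ be the grading which part (1) attaches to this datum. It agrees with
$\deg$ on polynomials, dots and trivalent vertices, hence on cups and caps. So
$\deg-\deg'$ takes a single value $c$ on all rotations of the $2m_{st}$-valent
vertex. On the two sides of (R5) it takes the values $c$ and $2c$. These sides
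are nonzero, since adding a dot to the first recovers the $2m_{st}$-valent
vertex. Therefore $c=2c$, so $c=0$ and the two gradings agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
The grading on $V$ and the classes of $f_s,g_s$ form a grading datum in $U$, so
(1) gives the $U$-grading. By (2), an $A$-grading as in the statement comes from
a datum with elements $f'_s,g'_s\in A$. These satisfy
$f'_s+g'_s=\varphi(\deg\alpha_s)$, and they satisfy the relations of $\Lambda$
by Lemma \ref{lem:unlinked}. So $\varphi$ extends to $U$ by $f_s\mapsto f'_s$
and $g_s\mapsto g'_s$. This extension matches the degrees of all generators,
and no other extension matches the degrees of the dots.
\end{proof}

\begin{remark}
If some homomorphism $\Gamma\to\Z$ sends all degrees occurring in $V$ to $2$,
then the $U$-grading itself refines the standard one, via $f_s,g_s\mapsto1$.
Otherwise no grading induced on $V$ from $\Gamma$ can refine the standard one.
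\end{remark}

\section{The Grothendieck group}\label{sec:groth}

\subsection{Categorification}

Let $\Bbbk$ be a field, and grade $\HC$ by a grading datum in $A$. We do not
require that it refine the standard grading. By the proof of Theorem
\ref{thm:main}(2), this covers every grading for which $V$ is graded and the
generators are homogeneous. As in \cite[Theorem 6.15]{AE}, we assume that
\begin{itemize}
\item $f_s=g_s$ for all $s$, and $f_s=f_t$ whenever $m_{st}$ is odd;
\item some homomorphism $A\to\Z$ is positive on all degrees occurring in $V$.
\end{itemize}
By the first condition, cups, caps and $2m$-valent vertices have degree zero. By
the second, the homogeneous pieces of $R$ are finite-dimensional, and the piece
of degree zero is $\Bbbk$.

Adjoin shifts to $\HC$, so that a morphism $X(a)\to Y(b)$ is a morphism $X\to Y$
of degree $b-a$. Let $\KC$ be the additive Karoubi envelope of the result. Its
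split Grothendieck group $[\HC]_A$ is an algebra over the group ring $\Z[A]$,
where $v^a[X]=[X(-a)]$.

Put $v_s=v^{f_s}$. The Hecke algebra $H_A$ is generated over $\Z[A]$ by elements
$\delta_s$, subject to the braid relations and
$\delta_s^2=(v_s^{-1}-v_s)\delta_s+1$. It has a standard basis $\{\delta_w\}$
\cite[\S7.1]{Hum}. Put $b_s=\delta_s+v_s$, and define $b_{\un x}$ and $(-,-)$ as
before. The standard sesquilinear form is $(\overline h,h')$, where the bar
involution fixes each $b_s$ and inverts each $v^a$.

The first step is the Krull--Schmidt argument of \cite[Theorem 6.25]{EW}.

\begin{lemma}\label{lem:span}
The classes $[B_{\un w}]$, for $w\in W$, span $[\HC]_A$ over $\Z[A]$.
\end{lemma}

\begin{proof}
Morphism spaces in $\KC$ are finite-dimensional, so $\KC$ is Krull--Schmidt. An
indecomposable object $X$ has a local endomorphism ring. Hence if $\id_X$ is a
sum of maps factoring through objects $Y_i$, then $X$ is a summand of some
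$Y_i$. By Theorem \ref{thm:DL}, every indecomposable is therefore a summand of a
shift of some $B_{\un w}$.

We show by induction on $\ell(w)$ that the classes of the indecomposable
summands of $B_{\un w}$ lie in the span. Let $I\subset\End_{\KC}(B_{\un w})$ be
the ideal spanned by maps factoring through shifts of objects $B_{\un y}$ with
$\ell(y)<\ell(w)$. All double leaves but one factor through such a $B_{\un y}$,
and the remaining one has degree zero. So $I$ has codimension at most one. In a
decomposition of $B_{\un w}$ into indecomposables, all the idempotents but at
most one therefore lie in $I$. Their images are summands of shifts of shorter
$B_{\un y}$, and are covered by induction. The class of the remaining summand is
$[B_{\un w}]$ minus the classes of the others.
\end{proof}

To finish we compare bilinear forms, a device familiar from \cite{KL}.

\begin{thm}[Antor--Elias]\label{thm:cat}
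There is an isomorphism of $\Z[A]$-algebras $[\HC]_A\to H_A$ with
$[B_s]\mapsto b_s$. It takes the Hom form to the standard sesquilinear form.
\end{thm}

\begin{proof}
The Hom form $\langle X,Y\rangle\in\Z[A]$ is the graded dimension of
$\Bbbk\otimes_R\bigoplus_a\Hom_{\KC}(X,Y(a))$. It descends to $[\HC]_A$, where
it is antilinear in $X$ and linear in $Y$.

Both $LL_{\eb}$ and its flip have degree $d(\eb)$, the sum of $f_s$ over the
indices labeled $U0$ minus the sum of $f_s$ over those labeled $D0$. We have
$\delta_wb_s=\delta_{ws}+v_s^{\pm1}\delta_w$, with the plus sign when $ws>w$. So
the coefficient of $\delta_w$ in $b_{\un x}$ is the sum of $v^{d(\eb)}$ over the
$\eb\subset\un x$ with product $w$. Theorem \ref{thm:DL} now gives
\begin{equation}\label{eq:hom}
\langle B_{\un x},B_{\un y}\rangle=(b_{\un x},b_{\un y})
\qquad\text{for all expressions }\un x,\un y.
\end{equation}

Suppose that $\sum c_{\un y}[B_{\un y}]=0$. By \eqref{eq:hom}, the element
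$\sum c_{\un y}b_{\un y}$ is orthogonal to every $b_{\un x}$, hence to every
$\delta_w$, so it is zero. By Lemma \ref{lem:span}, the rule
$[B_{\un y}]\mapsto b_{\un y}$ thus defines a linear map $[\HC]_A\to H_A$, which
is clearly multiplicative. It sends the spanning set $\{[B_{\un w}]\}$ to
$\{b_{\un w}\}$, which is a basis by unitriangularity. So it is an isomorphism.
The last claim follows from \eqref{eq:hom}, as each $b_{\un x}$ is
bar-invariant.
\end{proof}

\subsection{Special characteristic}

Let $p\ge0$ be the characteristic of $\Bbbk$. Call $m$ \emph{$p$-special} if
$m\in\{2,\infty\}$, or if $p>0$ and $m=2p^k$ for some $k\geq1$. Let $\sim_p$ be
the equivalence relation on $S$ generated by the pairs for which $m_{st}$ is not
$p$-special. Following \cite[\S5.2]{AE}, choose for each class $J$ a realization
$V_J$ of the parabolic subgroup $W_J$ over $\Bbbk$, and set $V=\bigoplus_JV_J$,
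extending the coroots by zero.

\begin{cor}[Antor--Elias]\label{cor:unequal}
The space $V$ is a realization of $W$. Its Hecke category has a grading by
$A=\Z^{S/\sim_p}$ for which $[\HC]_A$ is the Hecke algebra with generic
parameters $v_s$, subject only to $v_s=v_t$ for $s\sim_pt$.
\end{cor}

\begin{proof}
Let $s\not\sim_pt$ with $m=m_{st}$ finite. Then $m$ is even and $s,t$ commute on
$V$, so their braid relation holds. We check \eqref{eq:hazi} by the method of
\cite[Lemma 5.2]{AE}. Here $[2]_{s,t}=[2]_{t,s}=0=q+q^{-1}$, where $q^2=-1$ in
an extension of $\Bbbk$. The quantum binomial theorem \cite[\S1.3]{Lus} gives
\[
\sum_{k=0}^mq^{k(m-1)}\qbinom mk z^k=\prod_{j=0}^{m-1}(1+q^{2j}z)
=(1-z^2)^{m/2}=1-z^m,
\]
because $m/2$ is $1$ or a power of $p$. So $V$ is a realization.

Let $\{\varepsilon_J\}$ be the standard basis of $A$. Put $V_J$ in degree
$2\varepsilon_J$, and set $f_s=g_s=\varepsilon_J$ for $s\in J$. This is a
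grading datum. It satisfies the assumptions of this section, because odd numbers
are not $p$-special and we may send each $\varepsilon_J$ to $1\in\Z$. Now apply
Theorems \ref{thm:main}(1) and \ref{thm:cat}.
\end{proof}

\begin{remark}
Any Cartan matrix satisfying \eqref{eq:hazi} yields a Demazure surjective $V_J$:
take a basis $\{\alpha_s,\varpi_s\}_{s\in J}$, with $\partial_s(\varpi_t)$ equal
to $1$ for $s=t$ and to $0$ otherwise. The braid relations follow from
\eqref{eq:hazi}, see \cite[Proposition 1.4]{HaziRem}. For a finite or affine
Weyl group one can use the integral Cartan matrix, over any field. For arbitrary
$W$ and algebraically closed $\Bbbk$ one can use images of the algebraic
integers $-2\cos(\pi/m_{st})$.
\end{remark}

\begin{example}
If every even $m_{st}$ is $p$-special, then $\sim_p$ is conjugacy of simple
reflections, and Corollary \ref{cor:unequal} yields the Hecke algebra with
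arbitrary generic unequal parameters. This applies to every irreducible finite
or affine Weyl group. Take $p=2$ in types $B$, $C$ and $F$, take $p=3$ in type
$G$, and take any $p$ otherwise.
\end{example}

\end{document}
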